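# A short proof of the Ambrosio–Figalli optimality conditions for generalized incompressible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio and Figalli characterized the minimizers of Brenier's least action problem by two conditions involving the pressure. Their proof rests on a separate regularity theorem for the pressure. We give a short proof of the whole characterization, including the regularity, using only explicit competitors. The argument also improves the spatial regularity of the pressure from $BV$ to $W^{1,1}$, so that almost every trajectory solves Newton's equation. An independent appendix gives a short proof of their approximation theorem.

## 1. The theorem

### Setting

Let $D=\mathbb T^d$. In part (C) of Theorem 1, $D$ may be any closed connected Riemannian manifold of volume one.

Fix a random *label* $a$ with values in a Polish space. A *flow* on $I=[s,t]$ is a random path $Y\in H^1(I;D)$, jointly distributed with $a$. Only the joint law matters, and auxiliary random variables are taken independent of everything else. The *action* is
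$$A(Y)=A_I(Y)=E\int_I\tfrac12|\dot Y_\tau|^2\,d\tau .$$
The flow has *density* $\rho$ if $Y_\tau$ has law $\rho(\tau,x)\,dx$ for each $\tau$. It is *incompressible* if $\rho=1$.

Throughout, $X$ is an incompressible flow of finite action. A *competitor* on $I$ is a flow $Y$, not necessarily incompressible, such that $(Y_s,a)$ has the law of $(X_s,a)$ and $(Y_t,a)$ has the law of $(X_t,a)$. We call $X$ *optimal* if it minimizes $A$ among incompressible competitors. With $a$ uniform on $D$, this is the model of [AF09]. Brenier's model [B89] is the case $a=X_0$.

Two flows on adjacent intervals can be concatenated if the pair (position, label) has the same law at the common time: make them conditionally independent given this pair. In particular, restrictions of optimal flows are optimal.

*Test* functions and fields are smooth on $I\times D$ and vanish near the ends of $I$. A *pressure* of $X$ is a distribution $p$ with zero spatial mean such that, for all test fields $w$,
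$$\Lambda(w):=E\int_I\dot X_\tau\cdot\frac{d}{d\tau}\big[w(\tau,X_\tau)\big]\,d\tau=-\langle p,\operatorname{div}w\rangle .\tag{1}$$
This identity determines $p$, as in [AF09, §6].

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$, and set
$$q_\varepsilon(\tau,x)=E\,q(\tau,x+\varepsilon Z),\qquad \bar q=\liminf_{\varepsilon\downarrow0}q_\varepsilon,\qquad Mq=\sup_{\varepsilon>0}|q|_\varepsilon .$$
On a manifold, use the heat semigroup here and the covariant derivative in (1). For a Borel function $q$ and a path $\omega\in H^1(I;D)$, put
$$N(\omega)=\int_I\Big(\tfrac12|\dot\omega|^2+(|q|+Mq)(\tau,\omega)\Big)d\tau,\qquad L(\omega)=\int_I\Big(\tfrac12|\dot\omega|^2-q(\tau,\omega)\Big)d\tau .$$
We set $N=+\infty$ outside $H^1$, and $L=+\infty$ wherever $N=+\infty$. The term $|q|$ only ensures that $L$ is defined. It is redundant for $q=\bar p$, since $|\bar p|\le Mp$. The *cost* is
$$c(x,y)=\inf\{L(\omega):\omega_s=x,\ \omega_t=y\}.$$
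If $Mq\in L^1(I\times D)$ and $Y$ has finite action and bounded density $\rho$, Fubini's theorem gives
$$E\,N(Y)<\infty,\qquad E\,L(Y)=A(Y)-\iint q\rho .\tag{2}$$

The two optimality conditions on $I$ are:

- **(i)** Almost surely, $L(X)=c(X_s,X_t)$.
- **(ii)** For almost every $a$, the conditional law $\lambda_a$ of $(X_s,X_t)$ satisfies $\int c\,d\lambda_a\le\int c\,d\lambda$ for every $\lambda$ with the same marginals and with $c^+\in L^1(\lambda)$.

**Theorem 1.** *Let $X$ be an incompressible flow of finite action on $[0,1]$.*

**(A) Pressure.** *If $X$ is optimal on $\mathbb T^d$, it has a pressure $p\in L^2_{\rm loc}((0,1);W^{1,1}(\mathbb T^d))$. In particular, $Mp\in L^1(I\times\mathbb T^d)$ for every compact interval $I\subset(0,1)$.*

**(B) Necessity.** *In that case, (i) and (ii) hold with $q=\bar p$, with finite optimal costs, on every $I\subset[0,1]$ for which $Mp\in L^1(I\times\mathbb T^d)$. Almost surely, (i) holds for all $I\subset(0,1)$ simultaneously.*

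**(C) Sufficiency.** *Suppose that $Mq\in L^1(I\times D)$ and that (i) and (ii) hold, either for $I=[0,1]$ or for every $I\subset(0,1)$. Then $X$ is optimal, and $q$ minus its spatial mean is its pressure.*

### Previous work and what is new

Parts (B) and (C) are Theorems 6.8, 6.11 and 6.12 of [AF09]. See [AF10] for an exposition, and [CMS] for an adaptation of the method to mean field games. I know of no different proof.

Brenier constructed the pressure [B93] and showed that $\nabla p$ is locally a measure [B99]. Ambrosio and Figalli proved $p\in L^2_{\rm loc}(BV)$ in [AF08]. This is still the regularity reported in 2026 in [CP], while Brenier conjectures semiconcavity [B10].

The known proof of necessity has four stages:

1. It constructs $p$ by the Hahn–Banach theorem.
2. It identifies the problem with Brenier's Eulerian–Lagrangian model, using the superposition principle.
3. It imports the regularity theory [B99, AF08] for that model.
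4. It proves (i) and (ii) by separate arguments. The second uses regularized transport costs and the metric on the space of plans.

Our proof consists of three lemmas. In Lemma 2, one variation gives both the pressure and its multiplier inequality. In Lemma 3, a variance estimate and Cauchy–Schwarz replace stages 2 and 3. Lemma 4 is a single inequality that gives both conditions, on interior intervals and up to the endpoints. No dual problem, second model or regularized cost appears. To my knowledge, the $W^{1,1}$ regularity in (A) is also new.

Several ingredients are borrowed. The density correction is Moser's [M], and such corrections were used for this problem in [B93]. Comparison with space-time translates comes from [B99, AF08]. Mixtures, velocity averaging, Gaussian translations and measurable selection all occur in [AF09]. Paths through a uniform random point occur in [B89, AF09]. The proof of (C) was already short, and is essentially that of [AF09].

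Apart from elementary analysis and probability, we use the Sobolev embedding, the boundedness of $M$ on $L^r(\mathbb T^d)$ for $r>1$, and the following textbook result.

**Measurable selection** [BS, Propositions 7.47, 7.49, 7.50]. *Let $P,Q$ be Polish spaces, $\mathcal E\subset P\times Q$ a Borel set, and $F:\mathcal E\to\mathbb R$ a Borel function. The projection $P_0$ of $\mathcal E$ to $P$ and the function $F_*(x)=\inf_yF(x,y)$ are universally measurable. For each $n\ge1$ there is a universally measurable $\sigma:P_0\to Q$, with graph in $\mathcal E$, such that $F(x,\sigma(x))\le\max(F_*(x)+1/n,-n)$.*

## 2. The pressure

In this section $X$ is optimal on $I=[0,T]$, and $D=\mathbb T^d$.

**Lemma 2.** *The flow $X$ has a pressure $p$. If a competitor $Y$ has density $\rho$, and $\rho-1$ is a test function, then*
$$A(Y)-\langle p,\rho-1\rangle\ge A(X).\tag{3}$$

*Proof.* Let $w$ be a test field, and let $Y$ be a competitor of finite action with density $1+\operatorname{div}w$. The mixture that follows $Y$ with probability $h$, and $X$ otherwise, has density $\rho_h=1+h\operatorname{div}w$.

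For fixed $\tau$ and small $h$, solve
$$\partial_h\Phi_h=-(w/\rho_h)(\tau,\Phi_h),\qquad \Phi_0=\mathrm{id}.$$
Since $\partial_h\rho_h+\operatorname{div}(-w)=0$, the map $\Phi_h$ sends the density $1$ to $\rho_h$. Its inverse equals $x+hw(\tau,x)+O(h^2)$ in $C^1(I\times\mathbb T^d)$, and is the identity near the ends of $I$. Applying this inverse to the mixture gives an incompressible competitor. Hence
$$A(X)\le(1-h)\big(A(X)+h\Lambda(w)\big)+hA(Y)+O(h^2),$$
and therefore
$$A(Y)+\Lambda(w)\ge A(X).\tag{4}$$

If $\operatorname{div}w=0$, apply (4) to $Y=X$ and $\pm w$ to get $\Lambda(w)=0$. Define $\langle p,f\rangle=-\Lambda(\nabla\Delta^{-1}f)$, where $\Delta^{-1}$ discards the spatial mean. For any test field $w$, the field $w-\nabla\Delta^{-1}\operatorname{div}w$ is divergence free, so (1) holds. Taking $w=\nabla\Delta^{-1}(\rho-1)$ in (4) gives (3). ∎

### Random translations

Let $S$ have density $\theta^2$, where $\theta\in C_c^\infty(-1,1)$ is even and nonnegative. Let $K_\varepsilon$ be the density of $\varepsilon(S,Z)$ on $\mathbb R^{1+d}$. Given a flow $Y$ of finite action, a cutoff $\chi\in C_c^\infty((0,T);[0,1])$ and a small $\varepsilon>0$, set
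$$Y^\varepsilon_\tau=Y_{\phi(\tau)}+\varepsilon\chi(\tau)Z,\qquad \phi(\tau)=\tau-\varepsilon\chi(\tau)S .$$
This operation preserves endpoints and incompressibility. Since $EZ=0$, a change of variable gives
$$2A(Y^\varepsilon)=E\int_I\phi'(\phi^{-1}(u))\,|\dot Y_u|^2\,du+d\,\varepsilon^2\int_I(\chi')^2 .$$
Here $\phi'(\phi^{-1}(u))=1-\varepsilon S\chi'(u)+O(\varepsilon^2)$ and $ES=0$. Thus
$$A(Y^\varepsilon)=A(Y)+O(\varepsilon^2).\tag{5}$$
The same computation for the optimal flow $X$, with $S=\pm1$ and no spatial translation, gives $\int\chi'(u)E|\dot X_u|^2du=0$. So $E|\dot X_u|^2$ is almost everywhere constant.

**Lemma 3.** *The pressure belongs to $L^2_{\rm loc}((0,T);W^{1,1}(\mathbb T^d))$.*

*Proof.* Fix a compact interval $J\subset(0,T)$. Take $\chi=1$ near $J$, and put $Y=X^\varepsilon$. Lift $X$ to $\mathbb R^d$. For $\tau\in J$, $x\in\mathbb R^d$ and $u\in I$, abbreviate $K=K_\varepsilon(\tau-u,x-X_u)$. For small $\varepsilon$, along every path,
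$$\frac{dK}{du}=-\partial_\tau K-\dot X_u\cdot\nabla_xK,\qquad\int_I\frac{dK}{du}\,du=0 .\tag{6}$$

*Step 1: the velocity of $Y$ has small conditional variance.* For $\tau\in J$, let $f(\tau,x,a)$ be the density of $Y_\tau$ given $a$, and let
$$v(\tau,x,a)=E[\dot Y_\tau\mid Y_\tau=x,\ a].$$
Explicitly, $f$ and $fv$ are the periodizations in $x$ of
$$E\Big[\int_IK\,du\ \Big|\ a\Big]\qquad\text{and}\qquad E\Big[\int_I\dot X_uK\,du\ \Big|\ a\Big].$$
For almost every $a$, these are smooth in $(\tau,x)$ and $f>0$. By (6), $\partial_\tau f+\operatorname{div}(fv)=0$.

Solve $\dot W=v(\tau,W,a)$ on $J$, starting from the position of $Y$ at the left end of $J$. By the continuity equation, $(W_\tau,a)$ and $(Y_\tau,a)$ have the same law for all $\tau\in J$. Replacing $Y$ by $W$ on $J$, by concatenation, gives an incompressible competitor. Since $v$ is a conditional expectation, its action is
$$A(Y)-\tfrac12E\int_J|\dot Y_\tau-v(\tau,Y_\tau,a)|^2d\tau .$$
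This is at least $A(X)$, so (5) yields
$$E\iiint|\dot X_u-v(\tau,x,a)|^2K=E\int_J|\dot Y_\tau-v(\tau,Y_\tau,a)|^2d\tau\le C\varepsilon^2.\tag{7}$$
Here and below, triple integrals are over $(\tau,x,u)\in J\times\mathbb R^d\times I$.

*Step 2: Cauchy–Schwarz.* Let $w$ be a test field supported in $J\times\mathbb T^d$. The second identity in (6) allows us to subtract $v$, which does not depend on $u$:
$$\Lambda(w*K_\varepsilon)=E\iiint w(\tau,x)\cdot\dot X_u\,\frac{dK}{du}=E\iiint w(\tau,x)\cdot\big(\dot X_u-v(\tau,x,a)\big)\frac{dK}{du}.$$
The first identity in (6) gives $|dK/du|^2\le4(1+|\dot X_u|^2)\,K\,|\nabla_{\tau,x}\sqrt K|^2$. Now apply Cauchy–Schwarz and (7), which also show that the last integral converges absolutely:
$$|\Lambda(w*K_\varepsilon)|^2\le4C\,E\iiint|w(\tau,x)|^2\,(1+|\dot X_u|^2)\,\varepsilon^2|\nabla_{\tau,x}\sqrt K|^2 .$$
The kernel $\varepsilon^2|\nabla\sqrt{K_\varepsilon}|^2=\varepsilon^{-1-d}|\nabla\sqrt{K_1}|^2(\cdot/\varepsilon)$ is a constant multiple of an approximate identity. Letting $\varepsilon\to0$ and using incompressibility, we obtain
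$$|\Lambda(w)|^2\le C'E\int_I(1+|\dot X_u|^2)\,|w(u,X_u)|^2du=C'\iint m|w|^2,$$
where $m(u,x)=E[1+|\dot X_u|^2\mid X_u=x]$.

By (1) and the Riesz representation theorem in $L^2(m\,du\,dx)$, we have $\nabla p=mg$ in the interior of $J\times\mathbb T^d$, with $\iint m|g|^2<\infty$. Moreover,
$$\|\nabla p(u,\cdot)\|_{L^1}^2\le\int m\,dx\int m|g|^2dx,$$
and $\int m\,dx=1+E|\dot X_u|^2$ is constant. Hence $\nabla p\in L^2(J;L^1)$. Since $p$ has zero spatial mean, Poincaré's inequality gives $p\in L^2(J;W^{1,1})$. ∎

The embedding $W^{1,1}(\mathbb T^d)\subset L^{1+1/d}(\mathbb T^d)$ and the maximal inequality complete the proof of (A).

## 3. Necessity

In this section $q=\bar p$.

**Lemma 4.** *Let $X$ be optimal on $I=[0,T]$, with $Mp\in L^1(I\times\mathbb T^d)$. Every competitor $Y$ with $E\,L^+(Y)<\infty$ satisfies $E\,L(Y)\ge E\,L(X)$.*

*Proof.* Since $p$ has zero spatial mean, $E\,L(X)=A(X)$. We enlarge the class of competitors in three steps.

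*Step 1: $Y$ has finite action and a bounded density $\rho$, equal to $1$ near the ends of $I$.* Take $\chi=1$ near the time support of $\rho-1$. For small $\varepsilon$, the flow $Y^\varepsilon$ has density $1+(\rho-1)*K_\varepsilon$, so (3) applies to it. Let $\varepsilon\to0$, using (5) and $p\in L^1$. This gives $A(Y)-\iint p\rho\ge A(X)$, which is the claim by (2).

*Step 2: $E\,N(Y)<\infty$, and $\int_I|\dot Y|^2\le R^2$ almost surely for a constant $R$.* Fix $\kappa>0$. For small $\delta$, put $\varepsilon=\kappa\sqrt\delta$ and $I_\delta=[2\delta,T-2\delta]$. Let $\psi$ be the continuous function equal to $0$ on $[0,\delta]$, to the identity on $I_\delta$, and to $T$ on $[T-\delta,T]$, and affine on the two remaining intervals. Define
$$W_\tau=Y_{\psi(\tau)}+\varepsilon\min\Big(1,\frac\tau\delta,\frac{T-\tau}\delta\Big)Z .$$
This competitor has density $1$ within distance $\delta$ of the ends, because $Y_0$ and $Y_T$ are uniform. Elsewhere the Gaussian term makes its density bounded. Also,
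$$A(W)=A(Y\circ\psi)+d\kappa^2\longrightarrow A(Y)+d\kappa^2\qquad(\delta\to0).$$
So Step 1 applies to $W$.

Outside $I_\delta$, the density of $W$ is bounded uniformly in $\delta$. Indeed, for $\tau\in[\delta,2\delta]$ we have $W_\tau=Y_0+b+\varepsilon Z$, where $b=\int_0^{\psi(\tau)}\dot Y$ satisfies $|b|^2\le2\delta R^2$. Since $|z|^2\le2|z-b|^2+2|b|^2$, the density $G_\varepsilon$ of $\varepsilon Z$ satisfies
$$G_\varepsilon(z-b)\le2^{d/2}e^{R^2/\kappa^2}G_{\sqrt2\,\varepsilon}(z).$$
As $Y_0$ is uniform, $W_\tau$ has density at most $2^{d/2}e^{R^2/\kappa^2}$. The other end is symmetric.

Since $p\in L^1$, it follows that
$$E\int_I\bar p(\tau,W_\tau)\,d\tau=E\int_{I_\delta}p_\varepsilon(\tau,Y_\tau)\,d\tau+o(1).$$
By $|p_\varepsilon|\le Mp$ and Fatou's lemma, the lower limit of the right side is at least $E\int_I\bar p(\tau,Y_\tau)\,d\tau$. Thus
$$A(X)\le\limsup_{\delta\to0}E\,L(W)\le E\,L(Y)+d\kappa^2 .$$
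Now let $\kappa\to0$.

*Step 3: the general case.* Let $U$ be uniform on $\mathbb T^d$. Let $V,V'\in[0,1)^d$ represent $U-Y_0$ and $U-Y_T$, and set
$$B_\tau=\begin{cases}Y_0+(2\tau/T)V,&\tau\le T/2,\\ Y_T+(2-2\tau/T)V',&\tau\ge T/2.\end{cases}$$
This path has the endpoints of $Y$ and speed at most $2\sqrt d/T$. Each of $V,V'$ is independent of $Y$, so $B$ is incompressible. By (2), $E\,N(B)<\infty$.

The flow equal to $Y$ when $N(Y)\le n$, and to $B$ otherwise, satisfies the hypotheses of Step 2. Hence
$$A(X)\le E\big[L(Y)1_{N(Y)\le n}\big]+E\big[L(B)1_{N(Y)>n}\big].$$
Since $E\,L^+(Y)<\infty$, we have $N(Y)<\infty$ almost surely. By monotone and dominated convergence, the right side tends to $E\,L(Y)$. ∎

**Proof of (B).** The restriction of $X$ to $I=[s,t]$ is optimal, and its pressure is the restriction of $p$. So Lemma 4 applies on $I$. Let $\eta_a$ be the conditional law of this restriction given $a$. After discarding a null set of labels, $\int N\,d\eta_a<\infty$ by (2).

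Call a probability measure $\nu$ on $C(I;\mathbb T^d)$ an *improvement for $a$* if it has the same marginals as $\eta_a$ at times $s$ and $t$, and
$$\int L^+d\nu<\infty,\qquad\int L\,d\nu<\int L\,d\eta_a .$$
This is a Borel condition on $(a,\nu)$. Suppose that the labels admitting an improvement have positive probability. Select improvements $\nu_a$ measurably, and keep a set of labels of positive probability on which $\int L^+d\nu_a$ is bounded. Replacing $\eta_a$ by $\nu_a$ on that set contradicts Lemma 4. So almost every label admits no improvement.

Fix such a label, and let $\lambda$ be as in (ii). For $\lambda$-almost every $(x,y)$, select a path from $x$ to $y$ with $L\le\max(c(x,y)+1/n,-n)$. The image of $\lambda$ under this selection is not an improvement. Therefore
$$\int c\,d\lambda_a\le\int L\,d\eta_a\le\int\max(c+1/n,-n)\,d\lambda\ \xrightarrow[n\to\infty]{}\ \int c\,d\lambda .$$
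This is (ii). The choice $\lambda=\lambda_a$ is allowed, because $c(\omega_s,\omega_t)\le N(\omega)$. It gives $\int c\,d\lambda_a=\int L\,d\eta_a\in\mathbb R$. Since $c(\omega_s,\omega_t)\le L(\omega)$, (i) follows.

Finally, apply (i) to the countably many intervals $[1/n,1-1/n]$, $n\ge3$. A subpath of a minimizing path is minimizing, so (i) holds on all interior intervals simultaneously. ∎

## 4. Sufficiency

**Proof of (C).** Suppose that the hypotheses hold on $I$. Let $Y$ be a competitor with finite action and bounded density $\rho$. By (2), we may apply (ii) to the conditional law of $(Y_s,Y_t)$. Together with (i), this gives
$$E\,L(Y)\ge E\,c(Y_s,Y_t)\ge E\,c(X_s,X_t)=E\,L(X),$$
that is,
$$A_I(Y)\ge A_I(X)+\iint q(\rho-1).\tag{8}$$
Taking $\rho=1$ shows that $X$ is optimal on $I$.

Next let $w$ be a test field, and let $Y_\tau$ be the image of $X_\tau$ under the time-$h$ flow of $w(\tau,\cdot)$. Then $\rho=1-h\operatorname{div}w+O(h^2)$ uniformly, and $A_I(Y)=A_I(X)+h\Lambda(w)+O(h^2)$. Using both signs of $h$ in (8) gives (1) for $q$.

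It remains to pass from optimality on all interior intervals to optimality on $[0,1]$. Let $Y$ be an incompressible competitor on $[0,1]$. Concatenate $X$ run backwards from $\delta$ to $0$, then $Y$, then $X$ run backwards from $1$ to $1-\delta$. After rescaling time, this is an incompressible competitor on $[\delta,1-\delta]$. Hence
$$A_{[\delta,1-\delta]}(X)\le\frac{1+2\delta}{1-2\delta}\Big(A_{[0,\delta]}(X)+A(Y)+A_{[1-\delta,1]}(X)\Big).$$
Letting $\delta\to0$ gives $A(X)\le A(Y)$. This completes the proof of Theorem 1. ∎

**Remarks.**

1. All minimizers with the same endpoint data have the same pressure, as Brenier proved [B93]. They all satisfy (3) with the same $p$, and the variation above then gives (1).

2. Finite action need not be assumed in (C). The proof of (8) does not use it, so one competitor with finite action and bounded density forces $A_I(X)<\infty$. On the torus, take the flow $B$ above. On a manifold, join both endpoints to an independent uniform point by minimizing geodesics. The density is bounded by the Bishop–Gromov Jacobian comparison, applied on each half of a geodesic conditionally on its farther endpoint. In the local case, $X$ is then optimal on all interior intervals. So $E|\dot X_u|^2$ is constant, and the total action is finite.

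## 5. Newton's equation

Figalli and Mandorino [FM] derived the Euler–Lagrange equation under a Sobolev assumption on the potential. By (A), it holds for all optimal flows on the torus.

**Corollary 5.** *If $X$ is optimal on $\mathbb T^d$, then almost surely $X\in W^{2,1}_{\rm loc}(0,1)$ and $\ddot X_\tau=-\nabla p(\tau,X_\tau)$.*

*Proof.* Let $I\subset(0,1)$, and let $\zeta:I\to\mathbb R^d$ be smooth and vanish near the ends. The flow $X+h\zeta$ is incompressible, and (i) gives $L(X+h\zeta)\ge L(X)$ almost surely. Since $p\in L^1(I;W^{1,1})$ and $X$ is incompressible,
$$\frac{L(X+h\zeta)-L(X)}h\ \longrightarrow\ \int_I\big(\dot X\cdot\dot\zeta-\nabla p(\tau,X)\cdot\zeta\big)\,d\tau$$
in mean as $h\to0$. Using both signs of $h$, the limit vanishes almost surely. Also $\nabla p(\cdot,X)\in L^1(I)$ almost surely. Conclude with a countable $C^1$-dense family of $\zeta$ and an exhausting sequence of intervals. ∎

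## Appendix. Approximation by deterministic flows

The other principal result of [AF09] is its Theorem 5.3. The proof there uses random sampling, smoothing and a density correction from [Sh], followed by a transport construction in small cubes. Instead, we extract all the randomness we need from the initial position, by folding.

**Theorem 6.** *Let $D=[0,1]^d$ with $d\ge1$, and let $X$ be an incompressible flow of finite action on $[0,1]$. There are measure-preserving maps $g_k(\tau,\cdot)$, with $g_k(0,\cdot)=\mathrm{id}$, such that for uniform $x$ the flows $g_k(\cdot,x)$ converge in law to $X$ in $C([0,1];D)$, and $A(g_k)\to A(X)$.*

*Proof.* For $r,y\in[0,1]$, put
$$F_r(y)=|2y-r|\quad(y\le r),\qquad F_r(y)=y\quad(y\ge r).$$
Each $F_r$ preserves Lebesgue measure, $F_0=\mathrm{id}$, and $r\mapsto F_r(y)$ is $1$-Lipschitz. For uniform $y$, the fair bit $1_{y>1/2}$ is independent of $F_1(y)$.

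Start from a uniform point $x$. For $n=k+1,k+2,\dots$ in turn, spend time $2^{-n}$ applying this homotopy to the first coordinate, rescaled to each dyadic interval of length $2^{-n}$. The motion is deterministic and incompressible, has speed at most $1$, and lasts for a total time $\sigma=2^{-k}$.

Let $x^n$ be the position after stage $n$, and let $b_n$ be the bit of that stage. They are independent of each other, and both are functions of the preceding position. By induction, $x^n,b_{k+1},\dots,b_n$ are independent. Hence $x^\infty=\lim x^n$ is uniform and independent of the uniform variable $U=\sum_{j\ge1}2^{-j}b_{k+j}$.

Every probability kernel into a Polish space is the image of a uniform variable under a jointly measurable map [K, Lemma 3.22]. So there is a Borel map $\Gamma$ such that $\Gamma(y,U)$ has the law of $X$ given $X_0=y$. The path $\omega=\Gamma(x^\infty,U)$ is a function of $x$, starts at $x^\infty$, and has the law of $X$. Continue the motion along $\omega$, reparametrized affinely on $[\sigma,1]$.

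This defines $g_k$, and
$$A(X)\le A(g_k)\le\frac\sigma2+\frac{A(X)}{1-\sigma},\qquad \|g_k(\cdot,x)-\omega\|_\infty\le\sigma+\sqrt\sigma\,\|\dot\omega\|_{L^2}.$$
Both convergences follow. ∎

The absence of a gap for $d\ge3$ [AF09, Theorem 5.2] follows as in that paper. We recall the deduction. Let $\delta$ be Arnold's distance between measure-preserving diffeomorphisms. Let $\bar\delta(\gamma)^2$ be the least action of an incompressible flow with $(X_0,X_1)$ of law $\gamma$, and let $\gamma_h$ be the law of $(x,h(x))$. The claim is
$$\bar\delta(\gamma)=\inf\big\{\liminf_j\delta(\mathrm{id},h_j):\ \gamma_{h_j}\to\gamma\text{ narrowly}\big\}.$$
For such diffeomorphisms, Shnirelman [Sh] proved that $\delta(\mathrm{id},h)=\bar\delta(\gamma_h)$ and $\delta(f,h)\le C\|f-h\|_{L^2}^\alpha$, with $C,\alpha>0$. These diffeomorphisms are $L^2$-dense among measure-preserving maps [BG].

Flows of bounded action are tight and the action is lower semicontinuous. This gives "$\le$". For the converse, apply Theorem 6 to a minimizer, and approximate $h=g_k(1,\cdot)$ by diffeomorphisms $h_j$. A limit, as $l\to\infty$, of nearly minimal flows from $h_l$ to $h_j$, labelled by $x$, joins $h$ to $h_j$ with action at most $C^2\|h-h_j\|_{L^2}^{2\alpha}$. Concatenating it with $g_k$, and dividing the time optimally, gives
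$$\delta(\mathrm{id},h_j)=\bar\delta(\gamma_{h_j})\le A(g_k)^{1/2}+C\|h-h_j\|_{L^2}^\alpha .$$
A diagonal sequence proves "$\ge$".

## References

- **[AF08]** L. Ambrosio, A. Figalli, *On the regularity of the pressure field of Brenier's weak solutions to incompressible Euler equations*, Calc. Var. PDE 31 (2008), 497–509.
- **[AF09]** L. Ambrosio, A. Figalli, *Geodesics in the space of measure-preserving maps and plans*, Arch. Ration. Mech. Anal. 194 (2009), 421–462; arXiv:math/0701848.
- **[AF10]** L. Ambrosio, A. Figalli, *Lecture notes on variational models for incompressible Euler equations*, arXiv:1009.3419.
- **[BS]** D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete Time Case*, Academic Press, 1978.
- **[B89]** Y. Brenier, *The least action principle and the related concept of generalized flows for incompressible perfect fluids*, J. Amer. Math. Soc. 2 (1989), 225–255.
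- **[B93]** Y. Brenier, *The dual least action problem for an ideal, incompressible fluid*, Arch. Ration. Mech. Anal. 122 (1993), 323–351.
- **[B99]** Y. Brenier, *Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations*, Comm. Pure Appl. Math. 52 (1999), 411–452.
- **[B10]** Y. Brenier, *Remarks on the minimizing geodesic problem in inviscid incompressible fluid mechanics*, arXiv:1011.1104.
- **[BG]** Y. Brenier, W. Gangbo, *$L^p$ approximation of maps by diffeomorphisms*, Calc. Var. PDE 16 (2003), 147–164.
- **[CMS]** P. Cardaliaguet, A. Mészáros, F. Santambrogio, *First order mean field games with density constraints: pressure equals price*, arXiv:1507.02019.
- **[CP]** L.-P. Chaintron, M. Picco, *A Dacorogna–Moser construction of transport maps on $\mathbb R^d$ with application to geodesics on the space of couplings*, arXiv:2607.23241.
- **[FM]** A. Figalli, V. Mandorino, *Fine properties of minimizers of mechanical Lagrangians with Sobolev potentials*, Discrete Contin. Dyn. Syst. 31 (2011).
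- **[K]** O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
- **[M]** J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
- **[Sh]** A. Shnirelman, *Generalized fluid flows, their approximation and applications*, Geom. Funct. Anal. 4 (1994), 586–620.
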